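\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\P}{{\mathbf P}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\phi}{\varphi}
\newcommand{\ua}{{\underline a}}
\newcommand{\ud}{{\underline d}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent{\sc proof.}\,\,\,}

\begin{document}
\title{On Hilbert functions of general modules in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip
\parbox{12cm}{\small
We find the Hilbert function of the cokernel of a general homogeneous
matrix of ternary forms. The size of the matrix, the (nonnegative) degrees
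of its entries and the characteristic are arbitrary. This proves the analogue of
Fr\"oberg's conjecture for modules in three variables; the case of one row is Anick's theorem.
As a consequence, general modules in four variables have the weak Lefschetz property.}
\bigskip

Let $R=k[x_1,x_2,x_3]$. The inverse system of an artin level quotient of $R$
of type $t$ is an $R$-module on $t$ generators, and the level subschemes of
Chipalkatti and Geramita \cite{CG} record how many relations these generators
satisfy in each degree. One may turn the question around: if the relations are
prescribed in general position, how many $t$-tuples of forms satisfy them?
This asks for the Hilbert function of the cokernel of a general matrix with $t$ rows.

For $t=1$ this is the subject of Fr\"oberg's conjecture. We give the answer
for every $t$. The results are summarized at the end of the first section.

\section{Notation and Preliminaries}
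The field $k$ is algebraically closed, of any characteristic. We write $z=x_3$ and
$N(j)=\dim R_j$, so that $N(j)=\binom{j+2}{2}$ for $j\ge 0$ and $N(j)=0$ otherwise.
For a graded module $M$, let $H(M,e)=\dim M_e$.

Fix sequences of integers
\[ \ua:\ a_1\le\dots\le a_t, \qquad \ud:\ d_1\le \dots\le d_r \qquad (r\ge t\ge 1). \]
Let $M$ be the cokernel of a general degree zero map
\[ \phi:\ G=\bigoplus_{j=1}^r R(-d_j)\lra F=\bigoplus_{i=1}^t R(-a_i). \]
Thus $\phi$ is a $t\times r$ matrix whose $(i,j)$-th entry is a general form of
degree $d_j-a_i$ (zero if this number is negative).

\begin{Definition}\rm
The data $(\ua,\ud)$ are \emph{connected} if $d_j\ge a_{j+1}$ for $j<t$, and $d_t\ge a_t$.
\end{Definition}
This certainly holds if all the entries have nonnegative degree. We assume
throughout that the data are connected (but see Remark \ref{remark.connected}).

Let $|\ua|=\sum a_i$, and $d_J=\sum_{j\in J}d_j$ for $J\subseteq\{1,\dots,r\}$.
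Any $t+1$ columns of $\phi$, indexed by $J$, satisfy a relation of degree $d_J-|\ua|$
whose coefficients are their signed maximal minors. We call it a
\emph{Cramer relation}. Define
\[ K(q)=\sum_i q^{a_i}-\sum_j q^{d_j}+\sum_{p\ge 0}(-1)^p
\sum_{\substack{|J|=t+1+p\\ i_1\le\dots\le i_p}} q^{\,d_J-|\ua|-a_{i_1}-\dots-a_{i_p}}. \]
The following comes from the Buchsbaum--Rim complex
(see \cite{BR}, \cite[Theorem A2.10]{Ei}).

\begin{Theorem}[Buchsbaum--Rim]\label{theorem.BR}
Suppose that the maximal minors of a homogeneous $t\times r$ matrix generate the unit ideal, or
an ideal of codimension $r-t+1$. Then its cokernel has projective dimension at most
$r-t+1$ and Hilbert series $K(q)/(1-q)^3$, and its kernel is generated by the Cramer relations.
\end{Theorem}

\begin{Lemma}\label{lemma.codim}
For $i=0,1,2$ with $t+i\le r$, the first $t+i$ columns of $\phi$ satisfy the hypothesis of
Theorem \ref{theorem.BR}. The first $t-1$ columns are independent at every point
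of the line $z=0$.
\end{Lemma}
\demo Evaluate the first $t+i$ columns at a fixed point of $\P^2$. As $\phi$ varies,
we get all scalar matrices having zeros in the positions of negative degree.
These include the $(i+1)$-dimensional space of matrices which are constant along each
diagonal $\{(j,j+p)\}_j$, $0\le p\le i$, and zero elsewhere. A nonzero matrix
of this kind has rank $t$. Hence the cone of matrices of smaller rank has
codimension at least $i+1$, and the first claim follows by counting dimensions
in the incidence variety. The same argument with the diagonals $\{(j,j)\}$ and
$\{(j+1,j)\}$ shows that the first $t-1$ columns become dependent in codimension at
least two, which gives the second claim. \qed

\subsection{The expected Hilbert function}
The Hilbert function of $M$ is thus known for $r\le t+2$, and from now on $r\ge t+3$.
For $i=0,1,2$, let $M_i$ be the cokernel of the first $t+i$ columns, and put
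$h_i(e)=H(M_i,e)$. These three functions are given by Theorem \ref{theorem.BR}.

Let $\phi_0$ be the square matrix formed by the first $t$ columns. Its determinant has degree
\[ \delta=d_1+\dots+d_t-|\ua|, \]
and the ring $B=R/(\det\phi_0)$ has Hilbert function $b(j)=N(j)-N(j-\delta)$.
Each $M_i$ is a $B$-module. Hence $M_e$ is the cokernel of the map
\begin{equation}\label{main.map}
\bigoplus_{l\ge t+3}B_{e-d_l}\lra (M_2)_e
\end{equation}
defined by the remaining columns, and $H(M,e)$ is at least
\begin{equation}\label{chi}
\chi(e)=h_2(e)-\sum_{l\ge t+3}b(e-d_l).
\end{equation}
If $\delta=0$, then $M=0$ and $\chi=0$.

\subsection{Earlier results}
For $t=1$ and $a_1=0$ we have $K(q)=\prod(1-q^{d_j})$. Fr\"oberg \cite{Fr}
conjectured that general forms in $n$ variables define a ring with Hilbert series
$[K(q)/(1-q)^n]_+$. Here the bracket discards all terms from the first nonpositive
coefficient onwards. He proved this for $n=2$, and Anick \cite{An} proved it for $n=3$.
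In characteristic zero, the case $r=n+1$ follows from a theorem of Stanley \cite{St}.
According to the introduction of \cite{JLMO}, the case $n=4$ has recently been treated;
we have not seen that work and make no use of it. See \cite{BDL} for other recent results.

Less is known for $t>1$. When all the entries are linear, the kernel of $\phi$ is dual
to a Steiner bundle, and the question belongs to the weak Brill--Noether theory of
G\"ottsche and Hirschowitz \cite{GH}. For kernel bundles on $\P^n$, see
Ellia--Hirschowitz \cite{EH} and Coskun--Huizenga--Smith \cite{CHS}.
For entries of higher degree the kernel need not be general among the bundles with
its Chern classes, so that theorems about general bundles do not apply.

\subsection{Summary of results}
Our main result (Theorem \ref{theorem.main}) says that the map (\ref{main.map})
always has maximal rank, and that the Hilbert series of $M$ is the truncation of
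$K(q)/(1-q)^3$. The proof does not use Anick's theorem, and so gives a short proof
of it as well.

We argue by induction on the degree, making most of the columns divisible by $z$ and
then deforming them to first order. What has to be controlled is a map onto the
functions on the finite set $\{z=\det\phi_0=0\}$. This is done in section 2.
Section 3 contains the numerical estimates, and section 4 the induction. In the last
section we deduce results on inverse systems and on the weak Lefschetz property.

The degeneration is in the spirit of the Horace method \cite{Hi} and its differential
form \cite{AH}. Section 2 combines the monodromy argument behind Harris' uniform position
lemma \cite{Ha} with a simple case of Rado's theorem on independent transversals \cite{Ra}.
Both are proved here in the form that we need.

\section{Restriction to a line}
Assume $\delta>0$, and let a bar denote reduction modulo $z$. Let $\Gamma\subseteq\P^1$
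be the zero scheme of the binary form $\det\bar\phi_0$.

\begin{Lemma}\label{lemma.gamma}
\begin{enumerate}
\item[(a)] $\Gamma$ consists of $\delta$ distinct points. The variety of pairs consisting
of a general $\phi_0$ and an ordering of $\Gamma$ is irreducible.
\item[(b)] The form $z$ is a nonzerodivisor on $M_0$. For $e\ge d_t-1$ there are isomorphisms
$(\bar M_0)_e\simeq k^\Gamma$, under which forms act by pointwise multiplication.
\end{enumerate}
\end{Lemma}
\demo By Lemma \ref{lemma.codim}, the first $t-1$ columns give an exact sequence on $\P^1$,
\[ 0\lra\bigoplus_{j<t}\O(d_t-d_j)\lra\bigoplus_i\O(d_t-a_i)\lra\O(\delta)\lra 0. \]
The first term has no $H^1$. Hence the linear map which sends the last column of $\phi_0$ to
$\det\bar\phi_0$ is onto the space of binary forms of degree $\delta$. Thus, on an open set,
$\phi_0\mapsto\det\bar\phi_0$ is a smooth surjection with irreducible fibres.
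Since squarefree binary forms with ordered roots form an irreducible variety, (a) follows.

The map $\bar\phi_0$ is injective, so $z$ is a nonzerodivisor on $M_0$, and $\bar M_0$
has depth one. Therefore $(\bar M_0)_e$ injects into the sections of the associated sheaf.
This sheaf has length one at each point of $\Gamma$. Choosing generators of its stalks
and coordinates for the points, we get injections $(\bar M_0)_e\lra k^\Gamma$
compatible with multiplication. For $e\ge d_t-1$, the source has dimension
$\sum_i(e-a_i+1)-\sum_{j\le t}(e-d_j+1)=\delta$. \qed

\medskip
Now let $v_1,\dots,v_m$ be general elements of $F$ of arbitrary degrees $c_1,\dots,c_m$.
For an integer $j$, define
\begin{equation}\label{Z}
Z_j=\Big\{(u_l)\in\bigoplus_{l=1}^m R_{j-c_l}:\ \sum u_lv_l=0\ \text{in $M_0$}\Big\}.
\end{equation}

\begin{Proposition}\label{prop.key}
Let $W\subseteq(k^\Gamma)^m$ be the image of $Z_j$ under evaluation on $\Gamma$.
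If $\dim W\ge\delta$, then there exist $p_1,\dots,p_m\in k^\Gamma$ such that the map
\[ W\lra k^\Gamma,\qquad (w_l)\longmapsto\sum p_lw_l \]
is surjective.
\end{Proposition}
\demo Let $W^l=\{w\in W: w_1=\dots=w_{l-1}=0\}$, and let $U_l\subseteq k^\Gamma$ be the
projection of $W^l$ to the $l$-th coordinate. Then $\sum\dim U_l=\dim W$.

We claim that $U_l\lra k^Y$ is surjective for \emph{every} $Y\subseteq\Gamma$ with
$|Y|\le\dim U_l$. Restrict to an open set of the data $(\phi_0,v_1,\dots,v_m)$ over which
all the spaces above have constant dimension. The orderings of $\Gamma$ form a finite cover
of this set, which is irreducible by Lemma \ref{lemma.gamma}(a). On the cover, consider the
condition that $U_l$ map isomorphically onto the functions on the first $\dim U_l$ points.
It is open, and it holds somewhere in each fibre. Hence it fails only on a proper
closed subset, whose image in the base is not dense. This proves the claim.

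Partition $\Gamma$ into sets $Y_1,\dots,Y_m$ with $|Y_l|\le\dim U_l$, and let $p_l$ be the
characteristic function of $Y_l$. The resulting map sends $W^l$ into the functions supported
on $Y_l\cup\dots\cup Y_m$. On the graded pieces it induces the surjections
$U_l\lra k^{Y_l}$, hence it is surjective. \qed

\section{Numerical estimates}
We continue to assume $\delta>0$. Put
\[ \sigma=\delta+d_{t+1},\qquad \tau=\sigma+d_{t+2}-d_t-1. \]
Thus $\sigma$ is the least degree of a Cramer relation, and $\tau\ge\sigma-1$.
The function $b$ is nondecreasing, and
\begin{equation}\label{b}
b(j)=\delta(j+1)-\binom{\delta}{2}\quad\text{for $j\ge\delta-2$}.
\end{equation}
In particular $b(\delta-2)=N(\delta-2)=\binom{\delta}{2}$.

\begin{Lemma}\label{lemma.num}
\begin{enumerate}
\item[(a)] For $e\ge d_t-2$ we have $h_0(e)=\delta(e-d_t+2)+\gamma$, where $\gamma$ is
independent of $e$ and $0\le\gamma\le\binom{\delta}{2}$.
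\item[(b)] We have $\chi(e)\ge h_0(e)-\sum_{l>t}b(e-d_l)$, with equality for $e\le\tau$.
In particular,
\[ \chi(e)=\dim F_e-\dim G_e\quad\text{for $e<\sigma$}. \]
\item[(c)] For $e\ge\sigma-1$, the map $z:(M_1)_{e-1}\lra(M_1)_e$ is bijective.
\item[(d)] For $e\ge\tau$ we have $h_2(e)\le\binom{\delta}{2}$. If moreover
$e\ge\delta+d_{t+3}-2$, then $\chi(e)\le 0$.
\end{enumerate}
\end{Lemma}
\demo (a) The Hilbert series of $M_0$ is $\sum_x\omega(x)q^x/(1-q)^2$, where
\[ \omega(x)=\#\{i:a_i\le x\}-\#\{j\le t:d_j\le x\}. \]
By connectedness, $\omega(x)\ge1$ for $a_1\le x<d_t$, and $\omega(x)=0$ elsewhere.
Also $\sum\omega(x)=\delta$. This gives the formula, with
$\gamma=\sum\omega(x)(d_t-1-x)$. Thus $\gamma$ is a sum of $\delta$ nonnegative integers
whose values form an interval starting at $0$, so $\gamma\le 0+1+\dots+(\delta-1)$.

(b) The space $(M_2)_e$ is the cokernel of
$B_{e-d_{t+1}}\oplus B_{e-d_{t+2}}\lra(M_0)_e$, which gives the inequality.
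The relations among the first $t+2$ columns are generated by Cramer relations.
The one which omits column $j$ has degree $\sigma+d_{t+2}-d_j$, and this exceeds $\tau$
if $j\le t$. In the other two, the coefficients of columns $t+1$ and $t+2$ are multiples
of $\det\phi_0$. Hence the map is injective for $e\le\tau$. If $e<\sigma$,
then $b(e-d_l)=N(e-d_l)$ for all $l>t$.

(c) By Lemma \ref{lemma.gamma}(b), column $t+1$ restricts to a nowhere vanishing function
on $\Gamma$. Binary forms of any degree $\ge\delta-1$ give all functions on $\Gamma$, so
$(\bar M_1)_e=0$ for $e\ge\sigma-1$. Thus the map is surjective, and the line $z=0$ misses the
support of $M_1$ in $\P^2$. As $M_1$ has projective dimension at most two,
$z$ is a nonzerodivisor on it.

(d) By (c), the function $h_2$ is nonincreasing from $\tau$ onwards. Write
$\alpha=d_{t+1}-d_t$ and $\beta=d_{t+2}-d_t$, so that
\[ \tau-d_t=\delta-1+\alpha+\beta,\quad \tau-d_{t+1}=\delta-1+\beta,\quad
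\tau-d_{t+2}=\delta-1+\alpha. \]
By (a), (\ref{b}) and the proof of (b),
\[ h_2(\tau)=\delta(\delta+1+\alpha+\beta)+\gamma-\delta(2\delta+\alpha+\beta)
+2\binom{\delta}{2}=\gamma\le\binom{\delta}{2}. \]
Finally, $b(e-d_{t+3})\ge\binom{\delta}{2}$ as soon as $e-d_{t+3}\ge\delta-2$. \qed

\section{The Hilbert function of a general module}

\begin{Theorem}\label{theorem.main}
Let $(\ua,\ud)$ be connected data with $r\ge t+3$, and let $M$ be the cokernel of a general matrix
$\phi$ with these degrees.
\begin{enumerate}
\item[(A)] For every $e$ the map (\ref{main.map}) has maximal rank, that is,
\[ H(M,e)=\max\{\chi(e),0\}. \]
\item[(B)] If $M_e\ne0$, then every relation of degree $e$ among the columns of $\phi$ is a
combination of Cramer relations.
\item[(C)] If $\delta>0$, then the Hilbert series of $M$ is $[K(q)/(1-q)^3]_+$, the
coefficients being read from degree $a_1$ onwards.
\end{enumerate}
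\end{Theorem}

\demo We prove (A) by induction on $e-a_1$, for all connected data at once. It is clear for
$e<a_1$, and also for $\delta=0$. We begin with three reductions.

If $\delta>0$ and $d_t=a_t$, then $t\ge2$, and the $(t,t)$-th entry is a nonzero constant.
Using it to clear its row and column, we get a general matrix with $a_t$ and $d_t$ omitted.
The new data are connected, and $M$, $M_2$, $\delta$ and $\chi$ are unchanged.
So we may assume that $d_t>a_t$.

If $e<d_{t+3}$, then the source of (\ref{main.map}) is zero. So we may assume that $e\ge d_{t+3}$.

An additional column of degree $e$ now lowers $\chi(e)$ by one, and $H(M,e)$ by at most one.
Since $H(M,e)\ge\chi(e)$, it is therefore enough to prove that
\[ \chi(e)\le0\ \Longrightarrow\ M_e=0. \]
By semicontinuity, we need only exhibit one matrix which is surjective in degree $e$.

In each of the two cases below, we lower some of the $d_l$ with $l>t$ by one, and rearrange
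the result into a nondecreasing sequence $\ud'$. The lowered degrees are at least $a_t$,
so $(\ua,\ud')$ is connected. Primed symbols refer to these data. Write $k_l=e-d_l$.

\medskip
\noindent{\sc Case 1:} $e\ge\sigma-1$. Lower $d_l$ for all $l\ge t+2$, and for these $l$ take
the $l$-th column to be $zv_l$, with $v_l$ general of degree $d_l-1$. By
Lemma \ref{lemma.num}(c), the cokernel in degree $e$ is isomorphic to $M'_{e-1}$.
By induction, it suffices to show that $\chi'(e-1)\le0$. We may assume that $\delta'>0$.

Suppose first that $d_{t+3}>d_{t+1}$. Then the $t+2$ smallest degrees in $\ud'$ are
$d_1,\dots,d_{t+1},d_{t+2}-1$, in some order. From the shape of $K(q)$, the Hilbert series
of $M_2$ differs from that of $M_1$ by $q^{d_{t+2}}$ times a series which does not depend on
$d_{t+2}$. Hence
\[ h_2(e)-h_2'(e-1)=h_1(e)-h_1(e-1)=0. \]
\begin{itemize}
\item If $d_{t+2}>d_t$, then $\delta'=\delta$, and so $\chi'(e-1)=\chi(e)$.
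\item If $d_{t+2}=d_t$, then $\delta'=\delta-1$ and $e\ge\tau$. When $k_{t+3}\le\delta-2$,
again $\chi'(e-1)=\chi(e)$. Otherwise
$b'(k_{t+3})\ge N(\delta-2)\ge h_2(e)$ by Lemma \ref{lemma.num}(d).
\end{itemize}

Suppose next that $d_{t+1}=d_{t+3}=d$. Then $e-1\ge\delta+d-2\ge\delta'+d'_{t+3}-2$.
By Lemma \ref{lemma.num}(d), we are done if $e-1\ge\tau'$.
\begin{itemize}
\item If $d_t=d$, then $d'_t\ge d-1$ and $\delta'+d'_{t+1}+d'_{t+2}\le\delta+2d-2$.
Hence $\tau'\le\delta+d-2\le e-1$.
\item If $d_t<d$, then the first $t$ degrees are unchanged. When $e-1<\tau'$,
parts (a), (b) of Lemma \ref{lemma.num} and (\ref{b}) give
\[ \begin{aligned}
\chi'(e-1)&=h_0(e-1)-b(k_{t+1}-1)-\sum_{l\ge t+2}b(k_l)\\
&=h_0(e)-\sum_{l>t}b(k_l)\le\chi(e).
\end{aligned} \]
\end{itemize}
Thus $\chi'(e-1)\le0$ in all cases.

\medskip
\noindent{\sc Case 2:} $e\le\sigma-2$. Now $k_l\le\delta-2$ for all $l>t$, and
$\chi(e)=h_0(e)-\sum_{l>t}N(k_l)$. Let $s$ be the sum of the numbers $k_l+1$ over those
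$l>t$ with $k_l\ge0$. By Lemma \ref{lemma.num}(a),
\[ \delta\,(k_{t+1}+2)\le h_0(e)\le\sum_{l>t}N(k_l)\le\frac{s\,(k_{t+1}+2)}{2}, \]
and therefore
\begin{equation}\label{s}
s\ge2\delta.
\end{equation}

Lower $d_l$ for all $l>t$. We claim that
\begin{equation}\label{residual}
H(M',j)\le\max\{\dim F_j-\dim G'_j,\,0\}\quad\text{for $j\le e-1$}.
\end{equation}
We may assume that $\delta'>0$. For $j<\sigma'$, the claim follows from the induction
hypothesis and Lemma \ref{lemma.num}(b). If $j\ge\sigma'$, then $\sigma'\le\sigma-3$.
Put $d=d_{t+1}$. Among the first $t+1$ terms of the ordered sequence, only those equal to $d$
can drop. Each drops by at most one, and the number which drop is at most the number of
$l>t$ with $d_l=d$. Hence $d_t=d_{t+3}=d$, and
$d-1\le d'_t\le d'_{t+3}\le d$. Then $\tau'$ and $\delta'+d'_{t+3}-2$ are both at most
$\sigma'$. So $M'_j=0$ by Lemma \ref{lemma.num}(d) and induction, which proves the claim.

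By Lemma \ref{lemma.num}(a), the number $\dim F_j-\dim G'_j$ equals $\chi(e)-\delta$ for $j=e-1$, and
$\chi(e)-2\delta+s$ for $j=e-2$. From (\ref{s}) and (\ref{residual}) we get
\[ H(M',e-1)=0,\qquad H(M',e-2)\le s-2\delta. \]

Choose general $v_l\in F$ of degree $d_l-1$ for $l>t$, so that $M'$ is the quotient of $M_0$
by the $v_l$. Define $Z_j$ as in (\ref{Z}), and let $W$ be the image of $Z_{e-1}$ under
evaluation on $\Gamma$. A form of degree $k_l\le\delta-2$ which vanishes on $\Gamma$ is divisible
by $z$, and $z$ is a nonzerodivisor on $M_0$. Hence $W\simeq Z_{e-1}/zZ_{e-2}$. Since
\[ \dim Z_j=\sum_{l>t}N(j-d_l+1)-h_0(j)+H(M',j), \]
we find
\[ \dim W=s-\delta-H(M',e-2)\ge\delta. \]
Take $p_l\in k^\Gamma$ as in Proposition \ref{prop.key}. Because $d_l\ge d_t$,
Lemma \ref{lemma.gamma}(b) lets us lift $p_l$ to an element $\tilde p_l\in F_{d_l}$.

Now take the $l$-th column to be $zv_l+\epsilon\tilde p_l$ for $l>t$. These columns define a map
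\[ \Phi+\epsilon\Psi:\ \bigoplus_{l>t}R_{k_l}\lra(M_0)_e. \]
The map $\Phi$ has kernel $Z_{e-1}$ and image $z(M_0)_{e-1}$, hence cokernel $k^\Gamma$.
By the choice of the $p_l$, the map $\ker\Phi\lra\operatorname{coker}\Phi$ induced by $\Psi$
is surjective. Choose a complement $C$ to $\ker\Phi$. For $\epsilon\ne0$, the map
$\Phi+\epsilon\Psi$ has the same image as the map which equals $\Phi+\epsilon\Psi$ on $C$
and $\Psi$ on $\ker\Phi$. The latter is surjective at $\epsilon=0$, hence for general $\epsilon$.
This completes the proof of (A).

\medskip
If $M_e\ne0$, then (\ref{main.map}) is injective. So in a relation of degree $e$, the coefficient
of each column $l\ge t+3$ is divisible by $\det\phi_0$. Subtracting multiples of the Cramer
relations indexed by $\{1,\dots,t,l\}$, we are left with a relation among the first $t+2$ columns.
Theorem \ref{theorem.BR} now gives (B).

For (C), put $e_1=\sigma+d_{t+3}-d_t-1$. The terms of $K(q)$ which involve no index $l\ge t+3$
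account for $h_2$. The terms $-q^{d_l}+q^{\delta+d_l}$ account for the sum in (\ref{chi}).
Every other term has exponent greater than $e_1$ (for $p\ge1$, use $a_t\le d_t$).
Hence $\chi(e)$ is the coefficient of $q^e$ in $K(q)/(1-q)^3$ for all $e\le e_1$, and
$\chi(e_1)\le0$ by Lemma \ref{lemma.num}(d). For $a_1\le e<d_t$ we have $\chi(e)=h_0(e)>0$.
So the first nonpositive coefficient occurs in a degree $e$ with $a_t\le e\le e_1$.
By (A), $M$ vanishes in that degree, and hence in all higher ones. \qed

\begin{Example}\rm
For a $2\times5$ matrix of cubics, $\delta=6$, $\sigma=9$, and the Hilbert function is
\[ 2\quad 6\quad 12\quad 15\quad 15\quad 12\quad 6\quad 0. \]
The vanishing in degree $7$ falls under Case 2, with $\ud'=(2,2,2,3,3)$, $s=15$ and $\dim W=9$.

For $\ua=(0,0)$ and $\ud=(1,1,5,5,5)$, we get
\[ 2\quad 4\quad 6\quad 8\quad 10\quad 9\quad 5\quad 1\quad 0. \]
Here $\dim F_7-\dim G_7=-2$, and the difference is made up by three Cramer relations.
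\end{Example}

\section{Some consequences}
When the degrees are equal, the Cramer relations come too late to matter.

\begin{Corollary}\label{cor.equal}
If $r\ge t+3$ and $d_t=d_{t+3}$, then $\phi:G_e\lra F_e$ has maximal rank for every $e$.
In particular, this holds for a general $t\times r$ matrix of ternary forms of any one degree.
\end{Corollary}
\demo We may assume that $\delta>0$. For $e<\sigma$ use Lemma \ref{lemma.num}(b), and for
$e\ge\sigma$ use Lemma \ref{lemma.num}(d). \qed

\medskip
We return to the question in the introduction. Let $S$ be the graded dual of $R$, and fix
$1\le m\le d$ and $t+3\le r\le tN(m)$. Consider the scheme
\[ \Sigma\subseteq G(r,R_m^{\,t})\times\P(S_d^{\,t}) \]
of pairs $(U,(f_1,\dots,f_t))$ such that $\sum u_i.f_i=0$ for all $(u_i)\in U$.
If the $f_i$ are independent, then they generate the inverse system of a level algebra $A$ with
$H(A,d-m)\le tN(m)-r$. Thus $A$ lies in the level subscheme ${\mathcal L}(d-m,tN(m)-r)$ of \cite{CG}.

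\begin{Corollary}
The scheme $\Sigma$ dominates the Grassmannian iff
\[ t\binom{d+2}{2}>r\binom{d-m+2}{2}. \]
In that case exactly one component dominates. It is rational, generically reduced, and of the
expected codimension $rN(d-m)$.
\end{Corollary}
\demo The fibre over $U$ is the projective space of linear functionals on $M_d$, where $M$ is
the module with relations $U$. By Corollary \ref{cor.equal}, over an open set $\Sigma$ is either empty
or a projective bundle with fibres of dimension $tN(d)-rN(d-m)-1$. \qed

\medskip
For ideals, the next deduction is due to Migliore and Mir\'o-Roig \cite{MM}.

\begin{Corollary}
Let $L$ be the cokernel of a general matrix $\psi$ over $k[x_1,\dots,x_4]$ with connected
degree data. Then $L$ has the weak Lefschetz property, i.e., $x_4:L_{e-1}\lra L_e$ has
maximal rank for every $e$.
\end{Corollary}
\demo The quotient $M=L/x_4L$ is a general module in three variables. If $M_e=0$, then the map is
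surjective. Otherwise, suppose that $x_4w=\psi(u)$ with $u$ of degree $e$. Modulo $x_4$, the vector
$u$ is a combination of Cramer relations, by Theorem \ref{theorem.main}(B)
(or by Theorem \ref{theorem.BR} if $r\le t+2$). These lift to relations among the columns of $\psi$.
So we may assume that $u=x_4u'$, and then $w=\psi(u')$. \qed

\begin{Remark}\rm\label{remark.connected}
Part (A) of the theorem fails without connectedness. Take $\ua=(0,5)$ and $\ud=(1,6,6,6,6)$,
for which $\chi(8)=-1$. The first column is $(\ell,0)$ with $\ell$ linear, and a count in two
variables gives $H(M/\ell M,8)\ge13-12=1$. We have not determined the Hilbert function for
data which are not connected.
\end{Remark}

\begin{Remark}\rm
Our results stop short of the same problem in four or more variables, and they give no new
case of Fr\"oberg's conjecture for ideals. The proof depends on Lemma \ref{lemma.gamma}(b), by which a
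column can restrict to an arbitrary function on $\Gamma$. In four variables $\Gamma$ becomes a plane
section of a space curve, and this is usually false.
\end{Remark}

\end{document}
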